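\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage[totalwidth=14.5cm,totalheight=22.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{conj}[lemma]{Conjecture}
\newtheorem{principal}{Theorem}
\renewcommand{\theprincipal}{\Alph{principal}}
\newtheorem{corx}{Corollary}
\renewcommand{\thecorx}{\Alph{corx}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Domination of minimal surfaces]{Domination of equivariant minimal surfaces by Hitchin representations}
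\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deroin and Tholozan proved that an equivariant harmonic map to the hyperbolic plane is dominated by the Fuchsian one with the same Hopf differential. Dai and Li conjectured that, in higher rank, the Hitchin section dominates its Hitchin fiber in the same way. We prove this for all equivariant minimal surfaces in the symmetric spaces of $\SL(3,\C)$ and $\SO_0(2,n)$. For $\SL(3,\C)$, the inequality holds for every invariant Finsler metric. We then determine which minimal surfaces are dominated by the branched analogues of Hitchin minimal surfaces, and we prove the conjecture for real cyclic Higgs bundles of every even rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a closed Riemann surface of genus $g\geq 2$, with fundamental group $\Gamma$ and canonical bundle $\K$. Let $G$ be a linear semisimple Lie group, and give its symmetric space the metric $\sigma$ defined by the trace form. A reductive representation $\rho:\Gamma\to G$ admits an equivariant harmonic map $f$ from $\widetilde X$ to the symmetric space \cite{Don,Cor}, and $f$ is encoded by a Higgs bundle $(E,\phi)$ \cite{Hit87,Sim}. The Higgs bundles with a given characteristic polynomial form a \emph{Hitchin fiber}. Each fiber meets the \emph{Hitchin section}, whose points correspond to Hitchin representations into a split real group \cite{Hit92}.

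We compare harmonic maps using the following notion, which Diaf, Mesbah and Sagman formulated for maps to $\mathbb H^2$ \cite[Definition 1.1]{DMS}.

\begin{defi}
Let $f$ and $f'$ be equivariant harmonic maps from $\widetilde X$. We say that $f'$ \emph{dominates} $f$, and write $f^*\sigma<f'^*\sigma$, if $f^*\sigma\leq f'^*\sigma$ everywhere and the inequality is strict wherever $f'^*\sigma$ is positive definite.
\end{defi}

In rank one, Deroin and Tholozan showed that the Fuchsian harmonic map dominates the other maps in its Hitchin fiber \cite{DT} (see \cite{GKW} for another route to domination). This underlies Tholozan's description of the deformation spaces of closed anti-de Sitter $3$-manifolds \cite{Tho1}. In \cite{DMS}, the Fuchsian map is replaced by a branched harmonic immersion, and the extension to higher rank is proposed as a direction for further work. The main conjecture in higher rank is the following.

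\begin{conj}[Dai--Li \cite{DL2,DL3}]\label{conj}
In each Hitchin fiber, the harmonic map of the Hitchin section dominates the other harmonic maps.
\end{conj}

Two kinds of positive results are known. The first treats whole fibers in which the eigenvalues of $\phi$ lie on a real line at each point, such as the nilpotent cone \cite{Li} and the $n$-Fuchsian fibers \cite{DL3}. There, the comparison is made with a harmonic map to $\mathbb H^2$. The second treats fibers over a differential of top degree, but only compares the Hitchin section with \emph{real cyclic} Higgs bundles, and only in rank $n\leq4$ \cite{DL2}. Cyclic Higgs bundles have diagonal harmonic metrics, so Hitchin's equations become a system of scalar equations (see also \cite{Bar,ST}). A related conjecture of Dai and Li, on monotonicity along the $\C^*$-flow, was recently settled by Hu \cite{Hu}.

\subsection{Main results}
By an \emph{equivariant minimal surface} we mean an equivariant harmonic map that is weakly conformal, that is, $\tr\phi^2=0$. If $\rho$ is reductive and well displacing, for example Anosov, then it admits such a map for a suitable $X$ \cite{Lab2,GW}. We address two questions.
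\begin{enumerate}
\item Does the Hitchin minimal surface dominate every minimal surface in its fiber, with no symmetry assumed of the Higgs bundle?
\item Which minimal surfaces are dominated by branched, non-Hitchin ones?
\end{enumerate}

For $G=\SL(3,\C)$, a minimal surface has a single invariant, the cubic differential $q=\det\phi$. The Hitchin representation with the same data is the holonomy of a convex projective structure \cite{Lab1,Lof}. An \emph{invariant Finsler metric} on the symmetric space is one obtained by applying a permutation-invariant norm to the eigenvalues of a tangent vector.

\begin{principal}\label{thmA}
Let $\rho:\Gamma\to\SL(3,\C)$ be a reductive representation whose harmonic map $f$ is a minimal surface. Let $j:\Gamma\to\SL(3,\R)$ be the Hitchin representation in the same Hitchin fiber, with harmonic map $f_0$. Unless $\rho$ is conjugate to the product of $j$ with a central character,
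\[
f^*\sigma<f_0^*\sigma ,
\]
and the same strict inequality holds for every invariant Finsler metric.
\end{principal}

Thus Conjecture \ref{conj} holds on the entire fiber over every cubic differential. To our knowledge, these are the first whole fibers with non-collinear eigenvalues for which it is proved. In particular, the Hitchin section maximizes the total energy on these fibers. We also get a bound on the translation lengths $\ell(\cdot)$ in the symmetric space.

\begin{corx}\label{corA}
For $\rho$ and $j$ as in Theorem \ref{thmA} and every $\gamma\in\Gamma$,
\[
\ell(\rho(\gamma))\leq\sqrt{3/2}\;\ell(j(\gamma)).
\]
\end{corx}

For $G=\SO_0(2,n)$, a minimal surface has characteristic polynomial $\lambda^{n-2}(\lambda^4-q)$, where $q$ is a quartic differential. The same $q$ determines a Hitchin representation into $\SO_0(2,3)$, and every such Hitchin representation arises from a unique pair $(X,q)$ \cite{Lab3}.

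\begin{principal}\label{thmB}
Let $n\geq2$ and let $\rho:\Gamma\to\SO_0(2,n)$ be a reductive representation whose harmonic map $f$ is a minimal surface. Let $j:\Gamma\to\SO_0(2,3)$ be the Hitchin representation whose harmonic map $f_0$ is minimal with the same quartic differential. Then
\[
f^*\sigma<f_0^*\sigma ,
\]
unless $n\geq3$ and $\rho$ is, as a linear representation, the sum of $j\otimes\chi$ for a character $\chi:\Gamma\to\{\pm1\}$ and a representation with values in a compact group.
\end{principal}

There is no assumption on the Toledo invariant of $\rho$. Through the exceptional isogenies, Theorem \ref{thmB} covers $\mathrm{Sp}(4,\R)$ and $\mathrm{SU}(2,2)$.

\subsection{Harmonic maps and domination}
The main difficulty is that Hitchin's equations for a general Higgs bundle do not reduce to scalar equations. We show instead that certain non-Hermitian norms of $\phi$ are subsolutions of the scalar equations solved by the Hitchin section. For $\SL(3,\C)$, the squared operator norm $N=\|\phi\|^2$ satisfies
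\[
\partial_z\partial_{\bar z}\log N\geq N-|q|^2/N^2
\]
(Proposition \ref{prop:wang}). The corresponding equality is Wang's equation for hyperbolic affine spheres. The proof uses the model theory of contractions \cite{SNF}: a contraction whose cube is scalar is a restriction of copies of one $3\times3$ matrix, and this matrix is a rescaled Higgs field from the Hitchin section. For $\SO_0(2,n)$, we use a pair of functions, one of which is built from the norm defining the Lie ball (Proposition \ref{prop:system}).

These inequalities are local, so they also answer question (2). Set $k=3$ for $\SL(3,\C)$ and $k=4$ for $\SO_0(2,n)$. Call an effective divisor $D$ \emph{admissible} for $q$ if $\deg D<2g-2$ and $q$ vanishes on $kD$. Replacing $\K$ by $\K(-D)$ in Hitchin's construction gives a Higgs bundle $(E_D,\phi_D)$ with differential $q$, whose Higgs field vanishes exactly on $D$ (see Section \ref{sec:models}). Let $f_D$ be its harmonic map. For $D\neq0$, the holonomy is not Hitchin.

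\begin{principal}\label{thmC}
Let $f$ be an equivariant minimal surface for $\SL(3,\C)$ or $\SO_0(2,n)$, with Higgs bundle $(E,\phi)$ and differential $q$. Let $D$ be admissible for $q$. Then
\[
f^*\sigma\leq f_D^*\sigma\quad\text{if and only if}\quad \phi\text{ vanishes on }D .
\]
In that case $f^*\sigma<f_D^*\sigma$, unless $(E,\phi)$ is obtained from $(E_D,\phi_D)$ by tensoring with a line bundle of finite order and adding a summand, possibly zero, with zero Higgs field.
\end{principal}

Vanishing is counted with multiplicity. Theorem \ref{thmC} is a rank two counterpart of \cite[Theorem C]{DMS}, whose two divisor conditions say that both entries of the Higgs field vanish on the branching divisor of the dominating map.

Our last result concerns arbitrarily high rank. Following \cite{DL2}, a \emph{real cyclic} Higgs bundle of rank $2m$ has the form
\[
E=L_1\oplus\dots\oplus L_m\oplus L_m^{-1}\oplus\dots\oplus L_1^{-1},
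\]
where $\phi$ maps each summand to the next and the last to the first, and is symmetric for the natural pairing.

\begin{principal}\label{thmD}
Let $m\geq2$ and let $(E,\phi)$ be a stable real cyclic Higgs bundle of rank $2m$, with harmonic map $f$. Let $f_0$ be the harmonic map of the Hitchin section in the same fiber. Then $f^*\sigma<f_0^*\sigma$, unless the two Higgs bundles differ by a line bundle of finite order.
\end{principal}

The case $m=2$ is due to Dai and Li \cite{DL2}. Our proof compares decreasing rearrangements, in the spirit of symmetrization arguments for elliptic equations \cite{Bae}.

\subsection{Future directions}
We do not prove Conjecture \ref{conj} in general, and we make no claim about fibers with non-zero Hopf differential. Two problems are close to our results.

\subsubsection{Length spectrum domination}
Deroin and Tholozan conjectured that the Hitchin section also maximizes translation lengths in its fiber \cite{DT}. This would replace $\sqrt{3/2}$ by $1$ in Corollary \ref{corA}. It does not follow from Theorem \ref{thmA}, because $f_0$ is totally geodesic only when $q=0$.

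\subsubsection{Other groups}
It would be interesting to treat the remaining groups of rank two, notably $\mathrm{Sp}(4,\C)$ and the split form of $\mathrm G_2$, and to remove the cyclicity and parity assumptions from Theorem \ref{thmD}.

\subsection{Outline of the paper}
Section \ref{sec2} sets up the Bochner formula, the maximum principle, and the Higgs bundles $(E_D,\phi_D)$. Section \ref{sec3} treats $\SL(3,\C)$, Section \ref{sec4} treats $\SO_0(2,n)$, and Section \ref{sec5} proves Theorem \ref{thmD}. These last three sections are independent of one another.

\section{Preliminaries on harmonic maps}\label{sec2}

\subsection{Equivariant harmonic maps}
Let $(E,\phi)$ be a Higgs bundle with a harmonic metric $\langle\cdot,\cdot\rangle$, linear in the first variable, and let $\nabla$ be the Chern connection. In a local coordinate, write $\phi=\varphi\,dz$ and $\Delta=\partial_z\partial_{\bar z}$. Hitchin's equation reads
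\[
R:=[\nabla_{\bar z},\nabla_z]=[\varphi,\varphi^*].
\]
Hence $\langle Rv,v\rangle=|\varphi^*v|^2-|\varphi v|^2$, and for a local holomorphic section $v$,
\begin{equation}\label{eq:bochner}
\Delta|v|^2=|\nabla_zv|^2+\langle Rv,v\rangle .
\end{equation}
The derivative of $f$ sends $\zeta\partial_z+\bar\zeta\partial_{\bar z}$ to the Hermitian endomorphism $\zeta\varphi+\bar\zeta\varphi^*$. We normalize $\sigma$ so that a tangent vector $A$ has squared length $\tr A^2$. The translation length of a matrix is then the Euclidean norm of the vector of logarithms of the moduli of its eigenvalues. When $\tr\phi^2=0$,
\begin{equation}\label{eq:pullback}
f^*\sigma=2|\varphi|^2|dz|^2,\qquad|\varphi|^2=\tr\varphi\varphi^* .
\end{equation}

\subsection{Bochner formula and maximum principle}
The norms we use are continuous but not smooth. We say that $\Delta w\geq c$ at $p$ if there is a smooth function $\underline w\leq w$ near $p$ with $\underline w(p)=w(p)$ and $\Delta\underline w(p)\geq c$. All differential inequalities are meant in this barrier sense.

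\begin{lemma}\label{lem:barrier}
Let $F$ be a Hermitian holomorphic bundle with curvature $R=[\nabla_{\bar z},\nabla_z]$. Let $\mathcal S\subset F^*$ be compact in each fiber and invariant under parallel transport, and set $\|a\|=\max_{l\in\mathcal S}|l(a)|$. Let $a$ be a local holomorphic section, and suppose that $l\in\mathcal S_p$ satisfies $|l(a)|=\|a\|>0$ at $p$. Then, at $p$,
\[
\Delta\log\|a\|^2\geq\operatorname{Re}\frac{l(Ra)}{l(a)} .
\]
\end{lemma}

\begin{proof}
Extend $l$ by parallel transport along the rays from $p$, and set $u=l(a)$. Then $\log|u|^2\leq\log\|a\|^2$, with equality at $p$. Since $l$ is parallel along both coordinate axes, at $p$ we have $\partial_{\bar z}u=0$ and
\[
\Delta u=\tfrac12\,l\big((\nabla_z\nabla_{\bar z}+\nabla_{\bar z}\nabla_z)a\big)=\tfrac12\,l(Ra).
\]
Therefore $\Delta\log|u|^2=2\operatorname{Re}(\Delta u/u)$ has the stated value.
\end{proof}

We use the Hopf--Calabi strong maximum principle \cite{Cal} in the following form. \emph{Let $w:X\to[-\infty,\infty)$ be continuous, with finite maximum $M$. If every point where $w=M$ has a neighbourhood on which $\Delta w\geq-C(M-w)$ for some constant $C$, then $w\equiv M$.} In the next lemma, $\omega\geq0$ is a locally defined smooth function with isolated zeros.

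\begin{lemma}\label{lem:scalar}
Let $w:X\to[-\infty,\infty)$ be continuous. Suppose that, locally, $\Delta w\geq\omega\,\Phi(z,w)$ wherever $w$ is finite, where $\Phi$ is smooth, $\Phi(z,0)=0$, and $\Phi(z,t)>0$ for $t>0$. Then either $w<0$ everywhere or $w\equiv0$.
\end{lemma}

\begin{proof}
Suppose $M=\max w\geq0$. Near a maximum point, $\Phi(z,w)\geq\Phi(z,w)-\Phi(z,M)\geq-C(M-w)$, so $w\equiv M$. Then $0\geq\omega\,\Phi(z,M)$, which forces $M=0$.
\end{proof}

We will also use that, for $A>0$,
\begin{equation}\label{eq:sum}
0\leq a,b\leq A\ \text{ and }\ ab\leq AA'\quad\Longrightarrow\quad a+b\leq A+A',
\end{equation}
with strict inequality if $a,b<A$. This follows by expanding $(A-a)(A-b)\geq0$.

\subsection{Divisors and Higgs bundles}\label{sec:models}
Let $D$ be admissible for $q$ and set $\M=\K(-D)$, a line bundle of positive degree. If $s$ is a local equation for $D$, then $s\,dz$ is a frame of $\M$. For a Higgs field vanishing on $D$, we write
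\[
\phi=\psi\,s\,dz,\qquad q=\theta\,(s\,dz)^k,\qquad\omega=|s|^2,\qquad\text{so that}\quad R=\omega[\psi,\psi^*].
\]
Here $\psi$ and $\theta$ are holomorphic. Since $\deg\M>0$, the section $\theta$ of $\M^k$ vanishes somewhere. Changing $z$ and $s$ multiplies $\psi$ by a scalar, so the ratio of two norms of the same homogeneity in $\psi$ is a function on $X$.

For $k=3$, define
\[
E_D=\M\oplus\OO\oplus\M^{-1},\qquad\psi_D=\begin{pmatrix}0&0&\theta\\1&0&0\\0&1&0\end{pmatrix}.
\]

For $k=4$, recall that an $\SO_0(2,n)$-Higgs bundle has the form $E=L\oplus V\oplus L^{-1}$, where $L$ is a line bundle and $V$ is an orthogonal bundle of rank $n$ (see \cite{CTT}). We denote the bilinear form on $V$ by a dot. In dual frames $e_+,e_-$ of $L,L^{-1}$, the field is given by two vectors $\beta,\gamma\in V$:
\begin{equation}\label{eq:so}
\psi e_+=\beta,\qquad\psi e_-=\gamma,\qquad\psi v=-(\beta\cdot v)e_--(\gamma\cdot v)e_+ .
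\end{equation}
The harmonic map is minimal if and only if $\beta\cdot\gamma=0$, and then $\theta=(\beta\cdot\beta)(\gamma\cdot\gamma)$. The harmonic metric makes the three summands orthogonal, and on $V$ it is $\langle v,w\rangle=v\cdot\bar w$ for a parallel real structure. We define $(E_D,\phi_D)$ by
\[
L=\M,\qquad V=\M^2\oplus\OO\oplus\M^{-2},\qquad\beta=(0,1,0),\qquad\gamma=(\theta/2,0,1),
\]
where $(a,b,c)\cdot(a,b,c)=2ac+b^2$.

For $D=0$, these are the Higgs bundles of the Hitchin section. They are stable for every admissible $D$, by Hitchin's argument \cite{Hit92}. Indeed, if $q=0$, each proper non-zero invariant subbundle is a sum of the lowest powers of $\M$ and has negative degree. Stability is open, and replacing $q$ by $t^kq$ amounts to scaling $\phi_D$ by $t$. Uniqueness of the harmonic metric, applied to the $\Z/k$ symmetry and to the bilinear pairing, shows that the metric is diagonal \cite{Bar,DL2}.

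The ``only if'' direction of Theorem \ref{thmC} is now immediate. If $f^*\sigma\leq f_D^*\sigma$, then $|\varphi|=O(|s|)$ by \eqref{eq:pullback}, so $\varphi/s$ is holomorphic.

\section{\texorpdfstring{Domination for $\SL(3,\C)$}{Domination for SL(3,C)}}\label{sec3}

In this section, $(E,\phi)$ is an $\SL(3,\C)$-Higgs bundle with a harmonic metric, $\tr\phi^2=0$, and $\phi$ vanishes on $D$. By the Cayley--Hamilton theorem, $\psi^3=\theta\,\mathrm{Id}$.

The harmonic metric on $E_D$ is $\operatorname{diag}(x^{-1},1,x)$, where
\begin{equation}\label{eq:wang}
\Delta\log x=\omega\big(x-|\theta|^2/x^2\big),\qquad|\psi_D|^2=2x+|\theta|^2/x^2 .
\end{equation}
The function $w=\log(|\theta|^2/x^3)$ satisfies $\Delta w=3\omega x(e^w-1)$ and equals $-\infty$ somewhere. By Lemma \ref{lem:scalar},
\begin{equation}\label{eq:kappa}
|\theta|^2<x^3 .
\end{equation}

\subsection{Contractions with scalar cube}
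For $\kappa\in\C$, define $S_\kappa:\C^3\to\C^3$ by $S_\kappa(a,b,c)=(b,c,\kappa a)$. The matrix $\psi_D/\sqrt x$ is unitarily equivalent to $S_\kappa$ with $\kappa=\theta/x^{3/2}$. The embedding in part (1) below is an instance of the standard functional model of a contraction \cite{SNF}.

\begin{lemma}\label{lem:matrix}
Let $T$ be an operator on a finite-dimensional Hermitian space $H$ with $\|T\|\leq1$ and $T^3=\kappa\,\mathrm{Id}$, where $|\kappa|<1$.
\begin{enumerate}
\item There is an isometric embedding $J:H\to\C^3\otimes H$ with $JT=(S_\kappa\otimes\mathrm{Id})J$.
\item If $|v|=|Tv|=1$, then
\begin{equation}\label{eq:key}
|T^2v|^2+|T^*v|^2\leq1+|\kappa|^2 .
\end{equation}
If equality holds and $\dim H=3$, then $T$ is unitarily equivalent to $S_\kappa$.
\item If $\|T\|<1$ and $\zeta\neq0$, then the top eigenvalue of $\zeta T+\bar\zeta T^*$ is strictly less than that of $\zeta S_\kappa+\bar\zeta S_\kappa^*$.
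\end{enumerate}
\end{lemma}

\begin{proof}
Write $S=S_\kappa\otimes\mathrm{Id}$, so that $S^*(a,b,c)=(\bar\kappa c,a,b)$.

(1) Set $\Lambda=(\mathrm{Id}-T^*T)^{1/2}$ and
\[
Jw=(1-|\kappa|^2)^{-1/2}\,(\Lambda w,\Lambda Tw,\Lambda T^2w).
\]
Since $|\Lambda w|^2=|w|^2-|Tw|^2$, the sum $\sum_{i=0}^2|\Lambda T^iw|^2$ telescopes to $(1-|\kappa|^2)|w|^2$. So $J$ is isometric, and $JT=SJ$ because $T^3=\kappa$.

(2) We have $\Lambda v=0$, so $Jv=(0,b,c)$ with $|b|^2+|c|^2=1$. Then
\[
JT^2v=(c,0,\kappa b),\qquad S^*Jv=(\bar\kappa c,0,b).
\]
The squared norms of these two vectors add up to $1+|\kappa|^2$. Since $T^*v=J^*S^*Jv$ and $\|J^*\|\leq1$, we get \eqref{eq:key}.

If equality holds, then $S^*Jv$ lies in the image of $J$. Subtracting $\bar\kappa JT^2v$, we see that $(0,0,b)$ lies in the image. The image is $S$-invariant, so it contains $(0,b,0)$, and hence also $(0,0,c)$. It therefore contains $\C^3\otimes\xi$ for some $\xi\neq0$. If $\dim H=3$, this is the whole image.

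(3) We may assume $|\zeta|=1$. Let $A=\zeta S_\kappa+\bar\zeta S_\kappa^*$, with top eigenvalue $\mu$. The diagonal of $A$ is zero and its entries above the diagonal have moduli $1,1,|\kappa|$. So the principal $2\times2$ minors of $A-\mu$ do not all vanish, and $\mu$ is simple. Let $e$ be an eigenvector for $\mu$.

Since $\zeta T+\bar\zeta T^*=J^*(A\otimes\mathrm{Id})J$, its top eigenvalue is at most $\mu$. Equality would give $w\neq0$ with $Jw\in e\otimes H$. As $\Lambda$ is invertible, $Tw$ would be a multiple $\lambda w$ of $w$, and we could take $e=(1,\lambda,\lambda^2)$ with $\lambda^3=\kappa$. Then $e$ is an eigenvector of both $S_\kappa$ and $A$, so $S_\kappa^*e=\bar\lambda e$. The middle coordinate gives $|\lambda|=1$, which contradicts $|\kappa|<1$.
\end{proof}

\subsection{Domination inequality}
Let $N=\|\psi\|^2$ be the square of the operator norm.

\begin{prop}\label{prop:wang}
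Wherever $N>0$,
\[
\Delta\log N\geq\omega\big(N-|\theta|^2/N^2\big).
\]
Consequently, either $N<x$ everywhere or $N\equiv x$.
\end{prop}

\begin{proof}
At a given point, set $T=\psi/\sqrt N$, and choose unit vectors $v,u$ with $Tv=u$ and $T^*u=v$. Apply Lemma \ref{lem:barrier} to the section $\psi$ of $\operatorname{End}E$, with $l(A)=\langle Av,u\rangle$. The curvature acts by $[R,\cdot\,]$, so
\begin{equation}\label{eq:flux}
\Delta\log N\geq\langle Ru,u\rangle-\langle Rv,v\rangle=\omega N\big(2-|T^2v|^2-|T^*v|^2\big).
\end{equation}
Now $T^3=\kappa$ with $|\kappa|^2=|\theta|^2/N^3\leq1$. The inequality \eqref{eq:key} holds by Lemma \ref{lem:matrix} if $|\kappa|<1$, and trivially if $|\kappa|=1$. This proves the first claim.

By \eqref{eq:wang}, the function $w=\log(N/x)$ then satisfies
\[
\Delta w\geq\omega\Big(x(e^w-1)+\frac{|\theta|^2}{x^2}(1-e^{-2w})\Big),
\]
and Lemma \ref{lem:scalar} applies.
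\end{proof}

\begin{remark}
The proof does not use the rank of $E$. Proposition \ref{prop:wang} holds for every harmonic bundle with $\phi^3=q\,\mathrm{Id}$, for instance for minimal surfaces in the symmetric space of $\SL(3,\mathbb H)$.
\end{remark}

\begin{prop}\label{prop:rigid3}
If $N\equiv x$, then $(E,\phi)\cong(E_D,\phi_D)\otimes I$ for a line bundle $I$ with $I^3\cong\OO$.
\end{prop}

\begin{proof}
Comparing \eqref{eq:flux} with \eqref{eq:wang}, we see that equality holds in \eqref{eq:key} off the support of $D$. By \eqref{eq:kappa} and Lemma \ref{lem:matrix}(2), $\psi$ is unitarily equivalent to $\psi_D$ there, and hence everywhere by continuity.

Set $x_0=|\theta|^2/x^2<x$. Let $L_1$ and $L_3$ be the $x_0$-eigenlines of $\psi\psi^*$ and $\psi^*\psi$ respectively, and let $L_2$ be the orthogonal complement of their sum. This is a smooth orthogonal splitting of $E$. It gives $\operatorname{End}E$ a $\Z/3$-grading in which $\psi$ has degree $1$. The arrows $L_1\to L_2\to L_3\to L_1$ have squared norms $x,x,x_0$.

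Write $\nabla=\nabla^0+a\,d\bar z-a^*dz$, where $\nabla^0$ preserves the splitting and $a$ is off-diagonal. Separating degrees in $\nabla_{\bar z}\psi=0$ gives $\nabla^0_{\bar z}\psi=0$ and $[a,\psi]=0$. Since $\psi$ has a cyclic vector, $a=c_1\psi+c_2\psi^2$ for some functions $c_1,c_2$. The degree $0$ part of Hitchin's equation now shows that $\nabla^0$ has curvature
\[
(\omega+|c_1|^2)[\psi,\psi^*]+|c_2|^2[\psi^2,\psi^{*2}].
\]
The map $\psi^2:L_1\to L_3$ is holomorphic for $\nabla^0$ and has squared norm $x^2$. Hence
\[
2\Delta\log x=2\big(\omega+|c_1|^2+x|c_2|^2\big)(x-x_0).
\]
By \eqref{eq:wang}, $c_1=c_2=0$, so the splitting is holomorphic. The first two arrows give isomorphisms $L_1\cong L_2\otimes\M$ and $L_2\cong L_3\otimes\M$. We take $I=L_2$, whose cube is $\det E$.
\end{proof}

\subsection{\texorpdfstring{Theorems \ref{thmA} and \ref{thmC}}{Theorems A and C}}

\begin{proof}[Proof of Theorem \ref{thmA}, and of Theorem \ref{thmC} for $\SL(3,\C)$]
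By Propositions \ref{prop:wang} and \ref{prop:rigid3}, either we are in the exceptional case, where $f^*\sigma=f_D^*\sigma$, or $N<x$ everywhere. Assume the latter.

Let $\xi$ be a non-zero tangent vector at a point outside the support of $D$. Denote by $\lambda_1\geq\lambda_2\geq\lambda_3$ the eigenvalues of $df(\xi)$, and by $\lambda_1'\geq\lambda_2'\geq\lambda_3'$ those of $df_D(\xi)$. Lemma \ref{lem:matrix}(3), applied to $T=\psi/\sqrt x$, gives $\lambda_1<\lambda_1'$. Replacing $\xi$ by $-\xi$ gives $\lambda_3>\lambda_3'$. Both triples sum to zero, so $(\lambda_i)$ lies in the interior of the convex hull of the permutations of $(\lambda_i')$. Every permutation-invariant norm, including the Euclidean one, is therefore strictly smaller on $(\lambda_i)$ than on $(\lambda_i')$.

This proves Theorem \ref{thmC} for $\SL(3,\C)$. Theorem \ref{thmA} is the case $D=0$, since tensoring with $I$ multiplies the holonomy by a central character.
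\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
Take $D=0$. By \cite{Lab1,Lof,Bar}, $\widetilde X$ is equivariantly identified with a properly convex domain preserved by $j$, in such a way that $2x|dz|^2$ is the Blaschke metric. Tholozan proved that the Blaschke and Hilbert distances satisfy $d_B\leq d_H+1$, both being normalized to have curvature $-1$ on the disc \cite{Tho2}.

By Theorem \ref{thmA}, \eqref{eq:pullback}, \eqref{eq:wang} and \eqref{eq:kappa}, we have $f^*\sigma\leq6x|dz|^2$. So $f$ is $\sqrt3$-Lipschitz for $d_B$. Let $\mu_1\geq\mu_2\geq\mu_3$ be the logarithms of the moduli of the eigenvalues of $j(\gamma)$. For any $p\in\widetilde X$,
\[
\ell(\rho(\gamma))\leq\sqrt3\lim_{i\to\infty}\frac{d_H(p,\gamma^ip)}{i}=\frac{\sqrt3}{2}(\mu_1-\mu_3)\leq\sqrt{\frac32}\;\ell(j(\gamma)).\qedhere
\]
\end{proof}

\section{\texorpdfstring{Domination for $\SO_0(2,n)$}{Domination for SO(2,n)}}\label{sec4}

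In this section, $(E,\phi)$ is an $\SO_0(2,n)$-Higgs bundle with a harmonic metric, $\beta\cdot\gamma=0$, and $\phi$ vanishes on $D$. Unless stated otherwise, the frames $e_\pm$ in \eqref{eq:so} have unit length. Then $|\psi|^2=2(|\beta|^2+|\gamma|^2)$. The curvature $R$ preserves $L$, $V$ and $L^{-1}$, is skew for the bilinear form on $V$, and satisfies
\begin{equation}\label{eq:curv}
\begin{aligned}
\langle Re_+,e_+\rangle&=-\langle Re_-,e_-\rangle=\omega\big(|\gamma|^2-|\beta|^2\big),\\
\langle Rv,v\rangle&=\omega\big(|\langle v,\beta\rangle|^2-|v\cdot\beta|^2+|\langle v,\gamma\rangle|^2-|v\cdot\gamma|^2\big)\qquad(v\in V).
\end{aligned}
\end{equation}

\subsection{Domination inequality}
After multiplication by a phase, any vector $v\in V$ becomes $b_1e_1+ib_2e_2$, with $e_1,e_2$ real and orthonormal and $b_1\geq b_2\geq0$. Using $(e_1+ie_2)/\sqrt2$, we can thus write
\[
v=a\xi+a'\bar\xi,\qquad|\xi|=1,\quad\xi\cdot\xi=0,\quad|a|\geq|a'| .
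\]
Set $v_+=|a|^2$ and $v_-=|a'|^2$. Then $|v|^2=v_++v_-$ and $|v\cdot v|^2=4v_+v_-$. Moreover, $\sqrt{v_+}=(b_1+b_2)/\sqrt2$ is the maximum of $|\langle v,\eta\rangle|$ over all unit isotropic vectors $\eta$. To see this, write $\eta=(e_1'+ie_2')/\sqrt2$ with $e_1',e_2'$ real and orthonormal, and take the real part. Define
\[
B=\max\big(|\beta|^2,|\gamma|^2\big),\qquad P=4\beta_+\gamma_+,\qquad P'=4\beta_-\gamma_- .
\]
Note that $PP'=|\theta|^2$ and $P\geq|\theta|\geq P'$. Since $(\beta_+-\beta_-)(\gamma_+-\gamma_-)\geq0$,
\begin{equation}\label{eq:product}
|\beta|^2|\gamma|^2\leq\tfrac12(P+P').
\end{equation}

\begin{prop}\label{prop:system}
Wherever the left-hand sides are defined,
\[
\Delta\log B\geq\omega\Big(B-\frac{P+P'}{2B}\Big),\qquad\Delta\log P\geq\omega\,\frac{P-P'}{2B}.
\]
\end{prop}

\begin{proof}
View $\beta$ as a holomorphic section of $\operatorname{Hom}(L,V)$. Apply Lemma \ref{lem:barrier} with $l(A)=\langle Ae_+,\beta/|\beta|\rangle$. Using \eqref{eq:curv} and $\beta\cdot\gamma=0$, we get
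\begin{equation}\label{eq:beta}
\Delta\log|\beta|^2\geq\omega\Big(|\beta|^2-|\gamma|^2+\frac{|\beta|^4-|\beta\cdot\beta|^2}{|\beta|^2}\Big)\geq\omega\big(|\beta|^2-|\gamma|^2\big).
\end{equation}
The same holds with $\beta$ and $\gamma$ exchanged. Applying this to the longer of the two vectors and using \eqref{eq:product} gives the first inequality.

Next, write $\beta=a\xi+a'\bar\xi$ as above, and apply Lemma \ref{lem:barrier} with $l(A)=\langle Ae_+,\xi\rangle$. Since $R$ is skew, $\langle R\bar\xi,\xi\rangle=R\bar\xi\cdot\bar\xi=0$. Hence
\[
\Delta\log\beta_+\geq\langle R\xi,\xi\rangle-\langle Re_+,e_+\rangle .
\]
The condition $\beta\cdot\gamma=0$ reads $a\,(\xi\cdot\gamma)=-a'\langle\gamma,\xi\rangle$, so $|\xi\cdot\gamma|\leq|\langle\xi,\gamma\rangle|$. By \eqref{eq:curv},
\[
\Delta\log\beta_+\geq\omega\big(\beta_+-\beta_-+|\beta|^2-|\gamma|^2\big).
\]
Adding the corresponding inequality for $\gamma$ gives
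\[
\Delta\log P\geq\omega\big((\beta_+-\beta_-)+(\gamma_+-\gamma_-)\big).
\]
The second inequality follows from the identity
\[
(\beta_+-\beta_-)|\gamma|^2+(\gamma_+-\gamma_-)|\beta|^2=\tfrac12(P-P').\qedhere
\]
\end{proof}

We now turn to $(E_D,\phi_D)$. For this bundle, let $B_0=|\beta|^2$, and let $y_1$ and $y_0$ be the squared norms of the entries $1$ and $\theta/2$ of $\gamma$. Set
\[
Y_0=y_1+y_0,\qquad P_0=2B_0y_1,\qquad P_0'=2B_0y_0 .
\]
Then $B_0,P_0>0$, $P_0P_0'=|\theta|^2$, and $P_0+P_0'=2B_0Y_0$. Since the metric is diagonal, \eqref{eq:curv} gives
\begin{equation}\label{eq:model4}
\Delta\log B_0=\omega(B_0-Y_0),\qquad\Delta\log P_0=\omega\,\frac{P_0-P_0'}{2B_0}.
\end{equation}
So $(B_0,P_0)$ satisfies the system of Proposition \ref{prop:system} with equality.

\begin{lemma}\label{lem:model4}
We have $|\theta|<P_0$ and $Y_0<B_0$.
\end{lemma}

\begin{proof}
The function $w=\log(|\theta|/P_0)$ satisfies $\Delta w=\omega y_1(e^{2w}-1)$ and equals $-\infty$ somewhere, so it is negative by Lemma \ref{lem:scalar}.

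By \eqref{eq:beta} for $\gamma$, the function $w=\log(Y_0/B_0)$ satisfies $\Delta w\geq2\omega B_0(e^w-1)$. If $w\equiv0$, then $B_0$ would be a flat metric on $\M^{-1}$ by \eqref{eq:model4}. This is impossible, since $\deg\M>0$.
\end{proof}

\begin{prop}\label{prop:compare}
Either $B<B_0$ and $P<P_0$ everywhere, or $B\equiv B_0$ and $P\equiv P_0$.
\end{prop}

\begin{proof}
Set $w_1=\log(B/B_0)$ and $w_2=\log(P/P_0)$. Let $M$ be the larger of their maxima, assume $M\geq0$, and set $t=e^M$.

\emph{Case 1: $w_1$ attains $M$.} The function $u\mapsto u+|\theta|^2/u$ is increasing for $u\geq|\theta|$, and $|\theta|\leq P\leq tP_0$. So $P+P'\leq t(P_0+P_0')$. By Proposition \ref{prop:system} and \eqref{eq:model4},
\[
\Delta w_1\geq\omega\Big(B-\frac{tB_0Y_0}{B}-B_0+Y_0\Big).
\]
The bracket is a smooth function of $z$ and $w_1$, equal to $(t-1)B_0\geq0$ when $w_1=M$. The strong maximum principle gives $w_1\equiv M$, and then $t=1$. Now $B\equiv B_0$, so the first inequality of Proposition \ref{prop:system} gives $P+P'\geq P_0+P_0'$. As $|\theta|\leq P\leq P_0$, this forces $P\equiv P_0$.

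\emph{Case 2: $w_2$ attains $M$.} Since $B\leq tB_0$ and $P\geq P'$,
\[
\Delta w_2\geq\omega\Big(\frac{P-|\theta|^2/P}{2tB_0}-\frac{P_0-P_0'}{2B_0}\Big).
\]
When $w_2=M$, the bracket equals $(1-t^{-2})P_0'/(2B_0)\geq0$. So $w_2\equiv M$. The second inequality of Proposition \ref{prop:system} now gives
\[
\frac{P-P'}{B}\leq\frac{P_0-P_0'}{B_0}.
\]
Since $P-P'\geq t(P_0-P_0')>0$, we get $B\geq tB_0$, and we are in Case 1.
\end{proof}

\subsection{The equality case}

\begin{prop}\label{prop:rigid4}
If $B\equiv B_0$ and $P\equiv P_0$, then
\[
(E,\phi)\cong\big((E_D,\phi_D)\otimes I\big)\oplus(V'',0),
\]
where $I^2\cong\OO$ and $V''$ is a parallel subbundle of $V$.
\end{prop}

\begin{proof}
By \eqref{eq:product} and Lemma \ref{lem:model4}, $|\beta|^2|\gamma|^2\leq B_0Y_0<B_0^2$. So exactly one of $|\beta|^2$ and $|\gamma|^2$ equals $B_0$ at each point. As $X$ is connected, after possibly exchanging $L$ and $L^{-1}$ we have $|\beta|^2\equiv B_0$ and $|\gamma|^2\leq Y_0$. Comparing \eqref{eq:beta} with \eqref{eq:model4} gives
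\[
|\gamma|^2=Y_0,\qquad|\beta\cdot\beta|=|\beta|^2 .
\]
In particular, $\beta\cdot\beta$ never vanishes, so $L=\M\otimes I$ with $I^2\cong\OO$. The holomorphic line spanned by $\beta$ is isomorphic to $I$. It is invariant under conjugation, because $|\beta\cdot\beta|=|\beta|^2$, and so it is parallel. Its orthogonal complement $V'$ contains $\gamma$.

Choose a local holomorphic frame of $L$ in which $\beta\cdot\beta=1$. The dual frame of $L^{-1}$ has squared norm $B_0$. Its image under $\psi$ is a holomorphic section $c$ of $V'$, with
\[
c\cdot c=\theta,\qquad|c|^2=B_0Y_0>|\theta|,\qquad\langle Rc,c\rangle=\omega\,\frac{|c|^4-|\theta|^2}{B_0}.
\]
The corresponding section $c_0$ of $E_D$ satisfies the same three identities. By \eqref{eq:bochner}, $|\nabla_zc|=|\nabla_zc_0|$.

The vectors $c$ and $\bar c$ span a plane $\Pi$, since $|c|^2>|c\cdot c|$. The norm of the projection of $\nabla_zc$ to $\Pi$ is determined by the Gram matrix of $c,\bar c$ and by the numbers
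\[
\langle\nabla_zc,c\rangle=\partial_z|c|^2,\qquad\langle\nabla_zc,\bar c\rangle=\tfrac12\partial_z\theta .
\]
So it is the same for $c$ and $c_0$. In $E_D$, the plane is all of $V'$ and contains $\nabla_zc_0$. Hence $\nabla_zc\in\Pi$. Together with $\nabla_{\bar z}c=0$ and conjugation, this shows that $\Pi$ is parallel.

The two isotropic lines of $\Pi$ are then parallel. One of them carries the strictly larger component of $c$, which never vanishes and identifies that line with $\M^{-2}\otimes I$. The other component is fixed by $c\cdot c=\theta$. We take $V''$ to be the orthogonal complement of $\Pi$ in $V'$.
\end{proof}

\subsection{\texorpdfstring{Theorems \ref{thmB} and \ref{thmC}}{Theorems B and C}}

\begin{proof}[Proof of Theorem \ref{thmB}, and of Theorem \ref{thmC} for $\SO_0(2,n)$]
By Propositions \ref{prop:compare} and \ref{prop:rigid4}, either we are in the exceptional case, where $f^*\sigma=f_D^*\sigma$, or $B<B_0$ and $P<P_0$. In the latter case, $|\beta|^2,|\gamma|^2<B_0$, and \eqref{eq:product} gives
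\[
|\beta|^2|\gamma|^2\leq\tfrac12(P_0+P_0')=B_0Y_0 .
\]
By \eqref{eq:sum}, $|\beta|^2+|\gamma|^2<B_0+Y_0$. That is, $|\psi|^2<|\psi_D|^2$, and $f^*\sigma<f_D^*\sigma$ by \eqref{eq:pullback}.

Theorem \ref{thmB} is the case $D=0$. A summand with zero Higgs field has unitary holonomy, and $I$ corresponds to the character $\chi$.
\end{proof}

\section{Cyclic Higgs bundles of even rank}\label{sec5}

In this section we prove Theorem \ref{thmD}. Set $n=2m$ and $\phi^n=q\,\mathrm{Id}$. The harmonic metric of a stable real cyclic Higgs bundle is diagonal and compatible with the pairing \cite{DL2}. For $i\in\Z/n$, let $y_i$ be the squared norm of the arrow leaving the $i$-th summand. Then $|\varphi|^2=\sum y_i$, and
\begin{equation}\label{eq:toda}
y_{-i}=y_i,\qquad\prod_iy_i=|q|^2,\qquad\Delta\log y_i=2y_i-y_{i-1}-y_{i+1}\ \text{ where }y_i>0 .
\end{equation}
Denote by $x_i$ the same functions for the Hitchin section. There, the arrow numbered $0$ is $q$ and the others are $1$, so $x_i>0$ for $i\neq0$.

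\subsection{The Hitchin section}
The following estimates are due to Dai and Li \cite{DL1,DL2}. We include a short proof.

\begin{lemma}\label{lem:order}
We have $x_0<x_1\leq\dots\leq x_m$, and $x_{i+1}\leq2x_i$ for $1\leq i<m$.
\end{lemma}

\begin{proof}
Suppose that the maximum of $x_i/x_j$, over $X$ and over $0\leq i<j\leq m$, exceeds $1$. Choose a maximizer with $j-i$ minimal. There, $x_{i+1}<x_i$, $x_{i-1}\leq x_i$, and $x_{j\pm1}\geq x_j$. So $\Delta\log(x_i/x_j)>0$, a contradiction. Thus $x_0\leq\dots\leq x_m$. Now $w=\log(x_0/x_1)$ satisfies $\Delta w\geq3x_1(e^w-1)$. Since $q$ vanishes somewhere, Lemma \ref{lem:scalar} gives $x_0<x_1$.

Set $c_i=i(n-i)$, so that $2c_i-c_{i-1}-c_{i+1}=2$, and set $u_i=x_i/c_i$ for $0<i<n$. Suppose that the maximum of $u_j/u_i$, over $X$ and over $1\leq i<j\leq m$, exceeds $1$. At a maximizer, $u_{j\pm1}\leq u_j$ and $u_{i+1}\geq u_i$, and also $u_{i-1}\geq u_i$ if $i>1$. Using $x_0\geq0=c_0$ when $i=1$, we get
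\[
\Delta\log x_j\geq2u_j>2u_i\geq\Delta\log x_i,
\]
a contradiction. Hence $x_{i+1}\leq(c_{i+1}/c_i)x_i\leq2x_i$.
\end{proof}

\subsection{Domination inequality}
Let $s_1\geq\dots\geq s_n$ and $r_1\geq\dots\geq r_n$ be the decreasing rearrangements of $(y_i)$ and $(x_i)$. By Lemma \ref{lem:order}, $r_1=x_m$, $r_{2i}=r_{2i+1}=x_{m-i}$ for $1\leq i<m$, and $r_n=x_0$. Set
\[
\Pi_k=s_1\cdots s_k,\qquad\Pi_k^0=r_1\cdots r_k,\qquad\delta_k=\log(\Pi_k/\Pi_k^0)\quad(0\leq k\leq n-1).
\]
Each $\delta_k$ is a continuous function $X\to[-\infty,\infty)$. Also $\delta_0=0$ and $\Pi_n=\Pi_n^0$. By \eqref{eq:toda}, for $1\leq k\leq n-1$,
\begin{equation}\label{eq:flux0}
\Delta\log\Pi_k^0=\begin{cases}2(r_k-r_{k+1})&k\text{ odd},\\ r_{k-1}-r_{k+2}&k\text{ even}.\end{cases}
\end{equation}
At a point where $\Pi_k>0$, let $S\subset\Z/n$ index $k$ largest values of $y_i$. Call a pair $(i,i')$ with $i\in S$, $i'\notin S$ and $i'=i\pm1$ a \emph{link}. Using $\log\prod_{i\in S}y_i$ as a barrier,
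\begin{equation}\label{eq:links}
\Delta\log\Pi_k\geq\sum_{\text{links }(i,i')}(y_i-y_{i'})\geq2(s_k-s_{k+1}),
\end{equation}
because there are at least two links and each contributes at least $s_k-s_{k+1}\geq0$.

\begin{prop}\label{prop:major}
For all $k$, we have $\Pi_k\leq\Pi_k^0$.
\end{prop}

\begin{proof}
Suppose that the maximum of $\delta_k$, over $X$ and over $k$, is positive. Choose a maximizer with $k$ minimal. Comparing with the neighbouring indices, and using $\Pi_n=\Pi_n^0$, we find at that point
\[
s_k>r_k,\qquad s_{k+1}\leq r_{k+1}.
\]
If $k$ is odd, then \eqref{eq:flux0} and \eqref{eq:links} give $\Delta\delta_k>0$, a contradiction.

Assume that $k$ is even, and set $A=r_{k-1}$, $B=r_k=r_{k+1}$ and $C=r_{k+2}$. Comparing with the indices $k\pm2$ gives
\[
s_{k-1}s_k>AB,\qquad s_{k+1}s_{k+2}\leq BC .
\]
Since $s_k>B\geq s_{k+1}$, the set $S$ is unique, and so it is invariant under $i\mapsto-i$. If there were only one link inside $\{0,\dots,m\}$, then $S$ would be an arc centred at $0$ or $m$, and $k$ would be odd. So there are at least two such links. Let $a_1,a_2$ be the values of $y$ at their ends in $S$, and $b_1,b_2$ the values at their other ends. The mirror images of these two links are two further links, so
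\[
\Delta\log\Pi_k\geq2(a_1+a_2-b_1-b_2).
\]

The values $a_1,a_2$ are taken at two distinct elements of $S$. Indeed, if the two links share an end $i$, then $0<i<m$ and we can use $i$ and $-i$. So $a_1a_2\geq s_{k-1}s_k>AB$. In the same way, $b_1+b_2\leq s_{k+1}+s_{k+2}$, which is at most $B+C$ by \eqref{eq:sum}. Using \eqref{eq:flux0} and $a_1+a_2>2\sqrt{AB}$,
\begin{align*}
\Delta\delta_k&>4\sqrt{AB}-2B-2C-(A-C)\\
&=(\sqrt A-\sqrt B)(3\sqrt B-\sqrt A)+(B-C).
\end{align*}
This is non-negative, because $C\leq B\leq A\leq2B$ by Lemma \ref{lem:order}. We again have a contradiction.
\end{proof}

\subsection{\texorpdfstring{Theorem \ref{thmD}}{Theorem D}}

\begin{proof}[Proof of Theorem \ref{thmD}]
We pass from products to sums by Weyl's classical argument. Fix a point, and let $d$ be the number of positive $s_k$. Then $r_1,\dots,r_d>0$ by Proposition \ref{prop:major}. Using $t-1\geq\log t$ and summation by parts, with $s_{d+1}=0$,
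\[
\sum_{k\leq d}(r_k-s_k)\geq\sum_{k\leq d}s_k\log\frac{r_k}{s_k}=\sum_{k\leq d}(s_k-s_{k+1})\log\frac{\Pi_k^0}{\Pi_k}\geq0 .
\]
Hence $\sum y_i\leq\sum x_i$, with equality only if $s_k=r_k$ for all $k$ at that point. By \eqref{eq:pullback}, $f^*\sigma\leq f_0^*\sigma$.

Suppose that equality holds at some point, and let $k$ be odd. Wherever $\delta_k$ is finite, Proposition \ref{prop:major} gives $s_k\geq r_ke^{\delta_k}$ and $s_{k+1}\leq r_{k+1}e^{-\delta_k}$. So, by \eqref{eq:flux0} and \eqref{eq:links},
\[
\Delta\delta_k\geq2(s_k-r_k)+2(r_{k+1}-s_{k+1})\geq2r_k(e^{\delta_k}-1)+2r_{k+1}(1-e^{-\delta_k}).
\]
Since $\delta_k$ vanishes at a point, Lemma \ref{lem:scalar} gives $\delta_k\equiv0$. The same inequalities then give $s_k\equiv r_k$ and $s_{k+1}\equiv r_{k+1}$. This holds for every odd $k$, so the two rearrangements agree everywhere.

As $r_n<r_{n-1}$, the smallest $y_i$ is attained at a unique index, which is constant because $X$ is connected. The other $n-1$ arrows never vanish, so each is an isomorphism from a summand to the next one tensored with $\K$. Since $\det E$ is trivial, $(E,\phi)$ differs from the Hitchin section by a line bundle of finite order.
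\end{proof}

\begin{thebibliography}{SNFBK10}

\bibitem[Bae19]{Bae} A.~Baernstein II, \emph{Symmetrization in analysis}, Cambridge University Press, 2019.

\bibitem[Bar15]{Bar} D.~Baraglia, \emph{Cyclic Higgs bundles and the affine Toda equations}, Geom. Dedicata \textbf{174} (2015).

\bibitem[Cal58]{Cal} E.~Calabi, \emph{An extension of E.~Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958).

\bibitem[Cor88]{Cor} K.~Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. \textbf{28} (1988).

\bibitem[CTT19]{CTT} B.~Collier, N.~Tholozan and J.~Toulisse, \emph{The geometry of maximal representations of surface groups into $\SO_0(2,n)$}, Duke Math. J. \textbf{168} (2019).

\bibitem[DL19]{DL1} S.~Dai and Q.~Li, \emph{Minimal surfaces for Hitchin representations}, J. Differential Geom. \textbf{112} (2019).

\bibitem[DL20]{DL2} S.~Dai and Q.~Li, \emph{On cyclic Higgs bundles}, Math. Ann. \textbf{376} (2020).

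\bibitem[DL22]{DL3} S.~Dai and Q.~Li, \emph{Domination results in $n$-Fuchsian fibers in the moduli space of Higgs bundles}, Proc. Lond. Math. Soc. \textbf{124} (2022).

\bibitem[DMS25]{DMS} F.~Diaf, A.~Mesbah and N.~Sagman, \emph{Domination between non-Fuchsian representations and anti-de Sitter geometry}, arXiv:2511.10570.

\bibitem[Don87]{Don} S.~K.~Donaldson, \emph{Twisted harmonic maps and the self-duality equations}, Proc. London Math. Soc. \textbf{55} (1987).

\bibitem[DT16]{DT} B.~Deroin and N.~Tholozan, \emph{Dominating surface group representations by Fuchsian ones}, Int. Math. Res. Not. (2016), no.~13.

\bibitem[GKW15]{GKW} F.~Gu\'eritaud, F.~Kassel and M.~Wolff, \emph{Compact anti-de Sitter $3$-manifolds and folded hyperbolic structures on surfaces}, Pacific J. Math. \textbf{275} (2015).

\bibitem[GW12]{GW} O.~Guichard and A.~Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. \textbf{190} (2012).

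\bibitem[Hit87]{Hit87} N.~J.~Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. \textbf{55} (1987).

\bibitem[Hit92]{Hit92} N.~J.~Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology \textbf{31} (1992).

\bibitem[Hu26]{Hu} T.~Hu, \emph{Pointwise energy monotonicity for stable Higgs bundles}, arXiv:2609.35278.

\bibitem[Lab07]{Lab1} F.~Labourie, \emph{Flat projective structures on surfaces and cubic holomorphic differentials}, Pure Appl. Math. Q. \textbf{3} (2007).

\bibitem[Lab08]{Lab2} F.~Labourie, \emph{Cross ratios, Anosov representations and the energy functional on Teichm\"uller space}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008).

\bibitem[Lab17]{Lab3} F.~Labourie, \emph{Cyclic surfaces and Hitchin components in rank $2$}, Ann. of Math. \textbf{185} (2017).

\bibitem[Li20]{Li} Q.~Li, \emph{Nilpotent Higgs bundles and the Hodge metric on the Calabi--Yau moduli}, arXiv preprint, 2020.

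\bibitem[Lof01]{Lof} J.~Loftin, \emph{Affine spheres and convex $\mathbb{RP}^n$-manifolds}, Amer. J. Math. \textbf{123} (2001).

\bibitem[Sim88]{Sim} C.~T.~Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988).

\bibitem[SNFBK10]{SNF} B.~Sz.-Nagy, C.~Foias, H.~Bercovici and L.~K\'erchy, \emph{Harmonic analysis of operators on Hilbert space}, second edition, Springer, 2010.

\bibitem[ST24]{ST} N.~Sagman and O.~To\v si\'c, \emph{On Hitchin's equations for cyclic $G$-Higgs bundles}, arXiv:2410.20853.

\bibitem[Tho17a]{Tho1} N.~Tholozan, \emph{Dominating surface group representations and deforming closed anti-de Sitter $3$-manifolds}, Geom. Topol. \textbf{21} (2017).

\bibitem[Tho17b]{Tho2} N.~Tholozan, \emph{Volume entropy of Hilbert metrics and length spectrum of Hitchin representations into $\mathrm{PSL}(3,\R)$}, Duke Math. J. \textbf{166} (2017).

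\end{thebibliography}

\end{document}
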